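\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,booktabs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

{\Large\bfseries A short proof of the graded Bridgeman identities}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short, self-contained proof of the graded Bridgeman identities of Basmajian, Doan, Parlier and Tan. It yields the summands in closed form for all admissible cone angles.

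\tableofcontents

\section{Introduction}

Several invariants of a hyperbolic surface can be written as infinite sums over its geodesics. McShane's identity \cite{McS}, extended to cone surfaces by Tan, Wong and Zhang \cite{TWZ}, divides a boundary element into intervals labelled by embedded pairs of pants. Basmajian's identity \cite{Bas} divides the geodesic boundary into intervals labelled by orthogeodesics. Bridgeman \cite{Bri} divided the unit tangent bundle instead. For a compact surface $X$ with geodesic boundary he obtained
\[
\sum_\mu Br(\ell(\mu))=\Vol(T^1X),\qquad Br(d):=8\,\LL\Bigl(\frac1{\cosh^2(d/2)}\Bigr),
\]
where $\mu$ ranges over unoriented orthogeodesics and $\LL(z)=\operatorname{Li}_2(z)+\frac12\log z\log(1-z)$ is the Rogers dilogarithm. Luo and Tan \cite{LT} found a related identity for closed surfaces, whose terms involve a second function, the lasso function.

To include cusps and cone points in Basmajian's identity, Basmajian, Parlier and Tan \cite{BPT} introduced gradings, concave cores and prime orthogeodesics. Basmajian, Doan, Parlier and Tan \cite{BDPT} then proved the graded form of Bridgeman's identity. Their proof tightens arcs on a model orbifold, using the loop criterion and the primality criterion of \cite{BPT}. It takes the geodesic terms from \cite{Bri,LT} and evaluates two more double integrals, one for cusps and a long one for cone points. It disposes of the exceptional vectors by a bi-Lipschitz reduction to a measure-zero theorem of \cite{BPT}.

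The proof below uses none of these results. It rests on three observations.
\begin{enumerate}
\item In a planar cover of $X$, the maximal immersed pairs of pants unfold to strips bounded by length-minimizing geodesics. Their properties follow from the existence of a parallel to a given line through a given point.
\item In coordinates adapted to the third boundary curve of the pants, the Bridgeman function and all three lasso functions come from one elementary integral.
\item Mautner's argument \cite{Mau} uses only short horocycle arcs, so cone points do not disturb it.
\end{enumerate}

\subsection{Main results}

The setting is that of \cite{BDPT}. Let $X$ be a connected oriented hyperbolic surface of finite area with finitely many \emph{boundary elements}, each a closed geodesic, a cusp or a cone point. A \emph{grading} $\vec k$ gives each boundary element $\delta$ a grade $k_\delta\in\{1,2,\dots,\infty\}$. We call $\delta$ \emph{neutral} if it is a cone point of angle exactly $\pi/k_\delta$ or a cusp of infinite grade.

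\begin{definition}[Admissible pair]\label{def:adm}
We say that $(X,\vec k)$ is \emph{admissible} when
(1) every cone point $\delta$ has angle at most $\pi/k_\delta$,
(2) some boundary element is not neutral, and
(3) $X$ is not a pair of pants with two grades equal to $1$.
\end{definition}

For a geodesic or a cone point $\delta$, let $2p_\delta$ be $k_\delta$ times its length or angle. Its \emph{collar} is its open neighbourhood of radius $\operatorname{arcsinh}(1/\sinh p_\delta)$ or $\operatorname{arccosh}(1/\sin p_\delta)$ respectively. The collar of a cusp is bounded by the horocycle of length $2/k_\delta$. A geodesic of infinite grade counts as its own collar, so exactly the neutral elements have empty collars. The \emph{concave core} $V$ is the closure of the complement of the collars. A \emph{$\vec k$-orthogeodesic} is an unoriented orthogeodesic between boundary elements that meets collars only in its initial and final segments.

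\begin{definition}[Pants and prime orthogeodesics]
Let $\mu$ be a $\vec k$-orthogeodesic from $\alpha$ to $\beta$. Its \emph{pants} $P(\mu)$, when they exist, are a hyperbolic pair of pants with a locally isometric map to $X$ of the following kind. Two boundary elements, the \emph{legs}, cover $\alpha$ and $\beta$ with degrees $k_\alpha$ and $k_\beta$. The simple orthogeodesic between them, the \emph{spine}, maps to $\mu$. The third boundary element is a geodesic $\gamma$, whose image may pass through neutral cone points.

Thus $P(\mu)$ is the double of a hexagon, in which a cusp or cone point contributes a vertex in place of a side. For an infinite grade we take the limiting hexagon as the grade tends to $\infty$ with $\mu$ fixed. If $\alpha$ and $\beta$ are both neutral, the hexagon collapses and we discard $\mu$.

We call $\mu$ \emph{prime} if $P(\mu)$ exists and the map $P(\mu)\to X$ factors through no $P(\mu')\to X$ with $\mu'\ne\mu$.
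\end{definition}

\begin{definition}[Generic vector]
Cut the maximal geodesic through $v\in T^1X$ at the deepest point of each visit to a collar, counting an endpoint on a boundary geodesic as such a point. We call $v$ \emph{generic} if it lies strictly between two consecutive cuts, and write $\omega_v$ for the arc between them.
\end{definition}

This agrees with the definition in \cite{BDPT} outside the null set of geodesics that run into a cusp or a cone point. Their main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(X,\vec k)$ be admissible. For a prime orthogeodesic $\mu$, let $h(\mu)$ be the Liouville volume of the set of generic $v$ for which $\omega_v$ lifts to $P(\mu)$. Then
\[
\sum_{\mu\ \mathrm{prime}}h(\mu)=\Vol(T^1X),
\]
and $h(\mu)$ is given by Proposition~\ref{prop:h}.
\end{theorem}

In $P(\mu)$, let $\sigma$ be the length of the simple orthogeodesic from $\gamma$ to itself, that is, twice the distance from $\gamma$ to the spine. For $\delta\in\{\alpha,\beta\}$, let $m=m_\delta$ be the distance from $\gamma$ to the corresponding leg, or to its collar if the leg is a cusp. Put $Br_\delta=Br(m)$ if $\delta$ is a geodesic and $Br_\delta=0$ otherwise. With $p=p_\delta$, put
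\[
La_\delta=\begin{cases}
2\Bigl(\LL(\eta)-\LL\bigl(\frac{1-\xi}{1-\xi\eta}\bigr)+\LL\bigl(\frac{1-\eta}{1-\xi\eta}\bigr)\Bigr),\quad \xi=e^{-2p},\ \eta=\tanh^2\frac m2,&\text{for a geodesic,}\\[4pt]
4\,\LL\bigl(\frac1{1+e^{m}}\bigr),&\text{for a cusp,}\\[4pt]
2\Ree\bigl(\LL(z)-\LL(1/z)\bigr),\quad z=\frac{\sinh m+\cot p}{\sinh m+i},&\text{for a cone point.}
\end{cases}
\]

\begin{proposition}\label{prop:h}
If $k_\alpha$ and $k_\beta$ are finite, then
\begin{equation}\label{eq:h}
h(\mu)=2\pi\area P(\mu)-Br(\sigma)-Br_\alpha-Br_\beta-4La_\alpha-4La_\beta,
\end{equation}
where $\area P(\mu)$ is $2\pi$ minus the cone angles of the legs. For infinite grades:
\begin{enumerate}
\item If $\alpha$ is a geodesic and $k_\beta<k_\alpha=\infty$, then \eqref{eq:h} holds with $Br_\alpha=Br(0)=4\pi^2/3$ and $La_\alpha=0$.
\item If $\alpha$ is a cusp and $k_\alpha=\infty$, then $h(\mu)=0$.
\item If $\alpha$ and $\beta$ are geodesics of infinite grade, then $h(\mu)=Br(\ell(\mu))$.
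\end{enumerate}
\end{proposition}

\begin{remark}
In \cite{BDPT} the function $h$ is evaluated only when each cone angle is at most $\pi/2k_\delta$. That hypothesis is not needed here. Our formula also corrects four slips in the January 2026 version of their statement:
\begin{itemize}
\item[(a)] the first term is printed as $4\pi^2$ even when a leg is a cone point;
\item[(b)] the term $Br(0)$ is missing from case 1;
\item[(c)] $\xi$ is printed as $e^{-\ell(\gamma)}$, although \cite{LT} uses the length of the leg;
\item[(d)] $\cot p$ is printed as $\tan p$.
\end{itemize}
With (a) or (b) uncorrected, $h(\mu)$ would not tend to $0$ as $\mu$ becomes long. With (c) or (d) uncorrected, $La_\delta$ would not tend to its cusp value as $p\to0$.
\end{remark}

\begin{remark}
The model orbifold, and the idea that its geodesics index the prime orthogeodesics, come from \cite{BPT}. Strips in the model plane appear in the uniqueness proof of \cite{BDPT}. The difference here is that we construct the strips in the metric of $X$, from the minimal geodesics of Morse and Hedlund \cite{Mor,Hed}. McShane and Rivin \cite{MR} used length minimization in a similar spirit on the punctured torus. Lemma~\ref{lem:pants} is a gap decomposition of the kind found in \cite{McS,TWZ}. We compute $h$ through its complement, as in \cite{LT,BDPT}, and recognize an inner integral as a derivative of $\LL$, as in \cite{Bri}.
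\end{remark}

\subsection{Organization}
Section~\ref{sec:setup} describes the geodesics in one pair of pants and introduces the planar cover. Section~\ref{sec:abstract} proves the identity and Section~\ref{sec:measure} evaluates its terms. Section~\ref{sec:null}, which is independent of the others, shows that almost every vector is generic.

\section{Preliminaries and setup}\label{sec:setup}

\subsection{Geodesics in a pair of pants}\label{sec:pants}

Let $P$ be a pair of pants with a boundary geodesic $\gamma$ and two legs, whose cone angles, if any, are at most $\pi$. Give the legs their collars of grade $1$. For $P=P(\mu)$ these correspond to the collars of $\alpha$ and $\beta$ in $X$.

Cut $P$ along its spine. The universal cover of the resulting annulus is a row of hexagons forming a convex region $R$ of the upper half-plane. We arrange that $\gamma$ lifts to the imaginary axis $g$, with $R$ on its right. The rest of $\partial R$ is a \emph{chain} $\dots,A_j,\mu_j,A_{j+1},\dots$ running from $0$ to $\infty$, in which $\mu_j$ is a copy of the spine and $A_j$ is a side or vertex coming from a leg. The region $R$ is the closed convex hull of its chain.

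Let $s_j$ be the reflection in the perpendicular from $A_j$ to $g$, and let $\rho_j$ be the reflection in $\mu_j$. The geodesic $g_j=\rho_j(g)$ is at distance $\sigma$ from $g$ and has endpoints $0<a_j<b_j$. The holonomy around $A_j$ is
\[
T_j=\rho_js_j=s_j\rho_{j-1}.
\]
The collar of $A_j$ develops to the part $C_j$ of $\Hyp$ inside a Euclidean circle; for a geodesic leg we include the half-plane behind it. The collar radii are exactly those for which the tangents to $C_j$ from a boundary point $x$ end at $T_j^{\pm1}x$. For $x<0$ we have
\begin{equation}\label{eq:order}
T_j^{-1}x\le T_jx,\qquad a_j<T_jx<T_{j+1}^{-1}x<b_j .
\end{equation}
The first inequality holds because cone angles are at most $\pi$. For the others, note that $s_{j+1}x<s_jx<0$ and apply $\rho_j$, which maps $(-\infty,0)$ decreasingly onto $(a_j,b_j)$. So the points $T_j^{\pm1}x$ divide $(0,\infty)$ into intervals of two kinds.

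\begin{lemma}\label{lem:pants}
The two collars of $P$ are embedded, disjoint, and disjoint from $\gamma$. Consider the geodesic that enters $P$ through $\gamma$ along $(x,y)$, where $x<0<y$.
\begin{enumerate}
\item If $T_jx\le y\le T_{j+1}^{-1}x$, it meets no collar, crosses the spine once, and leaves $P$ when $(x,y)$ crosses $g_j$.
\item If $T_j^{-1}x<y<T_jx$, it reaches a collar, and first does so when $(x,y)$ enters $C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A geodesic from $x<0$ meets $C_j$ exactly when it ends in $(T_j^{-1}x,T_jx)$. By \eqref{eq:order}, the $C_j$ are therefore pairwise disjoint and lie to the right of $g$. Since $s_{j\pm1}$ exchanges $C_j$ with $C_{j\pm2}$, the set $C_j$ avoids the mirrors of $s_{j\pm1}$. So each hexagon meets only the two collars at its own legs, in disjoint full sectors. This proves the first assertion.

In case 1, the geodesic $(x,y)$ misses every $C_i$ and passes between $A_j$ and $A_{j+1}$. It leaves $R$ through $\mu_j$ and stays in the convex region $\rho_jR$ until it crosses $g_j$. Its reversed mirror image $(\rho_jy,\rho_jx)$ satisfies the same inequalities, because $\rho_j$ conjugates $T_j$ and $T_{j+1}$ to their inverses. Hence it meets no collar in $\rho_jR$ either.

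In case 2, the geodesic misses every $C_i$ with $i\ne j$. Suppose that it leaves $R$ before entering $C_j$. It then crosses $\mu_{j-1}$ or $\mu_j$, say $\mu_j$, into the triangle bounded by $\mu_j$, $\partial C_j$ and the tangent $(x,T_jx)$. By case 1, applied to that tangent, the triangle lies in $\rho_jR$ and no other collar meets it. The geodesic can leave the triangle only through $\partial C_j$.
\end{proof}

When a grade is infinite, $R$ is the convex hull of a finite chain, and the first assertion of the lemma persists in the limit.

\subsection{The planar cover and the model plane}

Let $\Gamma$ be the fundamental group of $X$ minus its cone points, modulo the relations $\delta^{2k_\delta}=1$ for the finite grades. It is the group of the orbifold with a point of order $2k_\delta$ (a cusp if $k_\delta=\infty$) for each $\delta$. By Definition~\ref{def:adm}(3), this orbifold has nonpositive Euler characteristic, negative if some grade is infinite. Hence $\Gamma$ acts as a lattice on a \emph{model plane} $\M$, which is hyperbolic or Euclidean \cite[Ch.~13]{Thu}. By a \emph{translation} we mean a hyperbolic element or a nontrivial Euclidean translation in $\Gamma$.

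Let $Z$ be the $\Gamma$-cover of $X$, \emph{with the metric lifted from $X$} and with its cone points filled in. The lifts of the boundary elements are called \emph{holes}. All cone angles of $Z$ are at most $2\pi$, and neutral cone points lift to smooth points.

Holes of finite grade correspond to the rotation centres of $\Gamma$ in $\M$, and holes of infinite grade to its parabolic fixed points. For topological purposes we regard $Z$ as a $\Gamma$-invariant subset of $\M$, obtained by removing a small disc, a horodisc, a point or nothing at each hole. Every rotation centre $A$ has even order, so $\Gamma$ contains the half-turn $t_A$ about it. For a hole of infinite grade put $t_A=1$.

A \emph{line} is a complete geodesic $L$ of $\M$ containing at least two holes, where its endpoints are counted. Its stabilizer is $\Gamma_L=\langle t_A,t_B\rangle$, for any two consecutive holes $A,B$ on $L$. If both have finite grade, $\Gamma_L$ is infinite dihedral and we call $L$ \emph{periodic}. Otherwise the holes of $L$ are its two endpoints and at most one rotation centre.

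We use two facts about $\M$. In the hyperbolic case, the limit set of $\Gamma$ is the whole circle and the axes of translations are dense among all geodesics \cite[\S5.3]{Bea}. In both cases there are parallels:
\begin{itemize}
\item[(P)] If a rotation centre $C$ is not on a given axis of a translation $\tau$, then some periodic line through $C$ is disjoint from that axis.
\end{itemize}
In the Euclidean case, join $C$ to $\tau C$. In the hyperbolic case, the directions from $C$ to its orbit are dense, so one of them will do.

\section{Proof of the abstract identity}\label{sec:abstract}

\subsection{Walls}

\begin{lemma}[after Morse and Hedlund]\label{lem:morse}
Every translation $\tau$ preserves a complete geodesic of $Z$ all of whose segments are shortest paths.
\end{lemma}

\begin{proof}
As $\tau$ fixes no hole, the displacement $d_Z(z,\tau z)$ is large deep in the cusps. Away from the cusps $\Gamma$ acts properly and cocompactly. So the displacement attains a minimum $c>0$. A piecewise geodesic loop winding $n$ times around the annulus $\M/\langle\tau\rangle$ splits into simple loops, at least $n$ of which wind once. Therefore $d_Z(z,\tau^nz)\ge nc$ for all $z$. The translates of a path of length $c$ from a point to its $\tau$-image thus form the required geodesic.
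\end{proof}

Choose one such geodesic for each conjugacy class of maximal cyclic groups of translations, and call their $\Gamma$-images \emph{walls}. The walls form a locally finite family. In $\M$, each stays within bounded distance of an axis of its translation, so it divides $Z$ into two closed \emph{half-planes}.

A shortest path has no corner and does not pass through a cone point of angle less than $2\pi$. Hence walls lie in the smooth interior of $Z$, and a shortest path that meets a wall twice runs along it. So half-planes are convex, and distinct walls meet at most once, transversally. It follows that \emph{distinct walls whose axes do not cross are disjoint}. Indeed, if they are preserved by a common translation, one crossing would give infinitely many. If not, their four ends are distinct and unlinked, so they cross an even number of times.

\subsection{Strips}

Let $L$ be a periodic line with consecutive holes $A,B$. The walls preserved by $t_At_B$ are disjoint, hence linearly ordered, and $t_A$ and $t_B$ induce the same order-reversing involution on them. This involution either exchanges two adjacent walls or fixes a wall. The \emph{strip} $\Pi_L\subset Z$ is the closed region between the two walls, or the fixed wall. It is convex and $\Gamma_L$-invariant. It contains the holes of $L$, because each half-turn in $\Gamma_L$ exchanges its two complementary components.

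A wall whose axis does not cross $L$ misses the interior of $\Pi_L$. Using (P), or the axis itself if it passes through $C$, we get:
\begin{itemize}
\item[(P$'$)] Given a wall and a hole $C$ of finite grade, there is a periodic line through $C$ whose strip has interior disjoint from the wall.
\end{itemize}
Call a line \emph{neutral} if all its holes are neutral.

\begin{lemma}\label{lem:strip}
No wall meets a collar. Moreover, for every periodic line $L$:
\begin{enumerate}
\item $\Pi_L$ contains the collars of the holes of $L$, meets no other collar, and has no other hole in its interior.
\item If $L$ is not neutral, then $P_L:=\Pi_L/\Gamma_L$ equals $P(\mu_L)$ for a $\vec k$-orthogeodesic $\mu_L$, a lift of which joins consecutive holes of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a hole not on $L$. If its grade is infinite, it is an ideal point different from the ends of $\Pi_L$, so it lies outside $\Pi_L$. Otherwise, take a periodic line $L'$ through $C$ disjoint from $L$. In the hyperbolic case $\Pi_L$ and $\Pi_{L'}$ have disjoint walls and different ends, so they are disjoint. In the Euclidean case, if $C$ were interior to $\Pi_L$, then $\Pi_{L'}=\Pi_L$ would be invariant under the transverse translation $t_At_C$, which is absurd. So $C$ is never interior to $\Pi_L$.

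If $L$ is not neutral, then $\Pi_L$ is not a wall. So $P_L$ is a disc with geodesic boundary containing exactly two further boundary elements, $A/t_A$ and $B/t_B$. These cover boundary elements of $X$ with degrees equal to the grades. By Lemma~\ref{lem:pants}, their collars lie in the interior of $P_L$.

Thus every strip contains the collars of its own holes in its interior, and (P$'$) shows that no wall meets a collar. In particular the collar of a hole outside $\Pi_L$ cannot reach $\Pi_L$. So the spine of $P_L$ projects to a $\vec k$-orthogeodesic.
\end{proof}

\begin{lemma}\label{lem:noreturn}
A geodesic segment of $Z$ that misses the collars and has both endpoints on a wall is contained in that wall.
\end{lemma}

\begin{proof}
Otherwise, some subsegment $\omega$ has its endpoints on a wall $W$ and its interior in an open half-plane $H$ bounded by $W$. Close it up along $W$. The resulting loop encloses a non-neutral hole $C\subset H$, meaning that $C$ lies in a bounded component of its complement in $\M$. If it did not, the loop would be contractible in the smooth part of $Z$, and would develop to a geodesic bigon or monogon in $\Hyp$.

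By (P$'$), there is a strip $\Pi$ through $C$ whose interior misses $W$. This interior is connected and unbounded, so it meets $\omega$. By Lemma~\ref{lem:pants}, a geodesic that enters $\Pi$ and avoids the collars crosses from one wall of $\Pi$ to the other. Hence $\omega$ enters the open half-plane $H'\subset H$ on the far side of $\Pi$, and leaves it again. A subsegment of $\omega$ is therefore related to $H'$ as $\omega$ was to $H$, and $C$ lies outside $H'$.

Repeating the argument gives infinitely many distinct holes. Each is enclosed by a loop that meets $\omega$ and has length at most $2\ell(\omega)$, since walls are minimizing. All these loops lie in one compact disc of $\M$, which contains only finitely many holes. This is a contradiction.
\end{proof}

The next lemma is needed only if some grade is infinite. We say that a half-plane contains a cusp if it contains a neighbourhood of it.

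\begin{lemma}\label{lem:infinite}
Let $L$ be a non-periodic line, and let $\Omega$ be the intersection of the half-planes that contain the holes of $L$. There is a closed convex $\Gamma_L$-invariant set $\Pi_L\subset\Omega$ with properties 1 and 2 of Lemma~\ref{lem:strip}. A geodesic in $\Omega$ that leaves $\Pi_L$ does not return.
\end{lemma}

\begin{proof}
The set $\Omega$ is convex and $\Gamma_L$-invariant, and it contains the collars of the holes of $L$. Here $\M$ is hyperbolic. A hole off the axis of a wall lies on the corresponding side of that wall: this is clear for ideal points, and for rotation centres it follows by considering the strip of a line given by (P). Since axes are dense, every hole off $L$ is separated from $L$ by an axis. So $\Omega$ avoids these holes and their collars. A half-plane contains every disc whose boundary it contains, so $\Omega$ is simply connected once the hole of finite grade on $L$, if any, is filled in.

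Cut $\Omega$ along a shortest path between consecutive holes of $L$ and along its image under $\Gamma_L$. The two pieces are simply connected. They are locally convex, since a cone angle is cut into equal halves. So they are convex subsets of $\Hyp$. In each piece, take the convex hull of the chain formed by the cuts and the adjacent parts of the holes. This is the region $R$ of the limiting pants. The union $\Pi_L$ of the two hulls has properties 1 and 2. Each component of $\Omega\setminus\Pi_L$ lies in $\Hyp$ behind a complete geodesic, which gives the last assertion and the convexity of $\Pi_L$.
\end{proof}

These sets are also called strips, and we choose them $\Gamma$-equivariantly.

\subsection{The decomposition}

\begin{proposition}\label{prop:arc}
Let $\omega$ be a lift to $Z$ of an arc $\omega_v$ or of a $\vec k$-orthogeodesic, and let $A,B$ be the holes at its ends. Then $A\ne B$, and $\omega$ lies in the strip of the line through $A$ and $B$.
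\end{proposition}

\begin{proof}
Walls miss the collars, so by Lemma~\ref{lem:noreturn} the arc $\omega$ lies in every half-plane that contains $A$ and $B$. Hence it lies in the strip of every line that contains $A$ and $B$.

If $A=B$, then $\omega$ lies in the strips of two different lines through $A$. Their intersection is convex and surrounds no non-neutral hole other than $A$, so within it $\omega$ is homotopic into $A$. Then $\omega$ develops to a geodesic of $\Hyp$ that first moves away from a geodesic, horoball or point, and later moves towards it. This contradicts the convexity of the distance function.
\end{proof}

\begin{proposition}\label{prop:prime}
The map $L\mapsto\mu_L$ induces a bijection from the $\Gamma$-orbits of non-neutral lines to the prime orthogeodesics.
\end{proposition}

\begin{proof}
Suppose that $P(\mu)$ exists, and let $L$ be the line through the ends $A,B$ of a lift of $\mu$. Since $t_A,t_B\in\Gamma_L$, the map $P(\mu)\to X$ lifts to $Z/\Gamma_L$. By Proposition~\ref{prop:arc}, it sends the spine and the legs into the locally convex subset $\Pi_L/\Gamma_L$. As $R$ is the convex hull of its chain, it sends all of $P(\mu)$ there. So $P(\mu)\to X$ factors through $P_L$, and every prime orthogeodesic is some $\mu_L$.

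Conversely, suppose that $P_L\to X$ factors through $P(\mu)$. We then have maps $P_L\to P(\mu)\to P_{L'}$ over $X$ for some line $L'$. By uniqueness of lifts, the composite is induced by some $f\in\Gamma$ with $f\Pi_L\subset\Pi_{L'}$. The holes of $fL$ are then holes of $L'$, so $fL=L'$ and the composite is a bijection. Thus $P_L$ embeds in $P(\mu)$. Its spine becomes a simple orthogeodesic between the two legs of $P(\mu)$, so $\mu=\mu_L$. Hence $\mu_L$ is prime.

Finally, the ends of a lift of $\mu_L$ determine $L$ up to the action of $\Gamma$.
\end{proof}

\begin{proof}[Proof of the identity in Theorem~\ref{thm:main}]
Let $\mathcal G_L$ be the set of lifts to $Z$ of generic vectors whose lifted arc lies in $\Pi_L$. By Proposition~\ref{prop:arc}, each lifted generic vector belongs to some $\mathcal G_L$. It belongs to only one, because by property 1 the line $L$ must pass through the two distinct holes at the ends of the arc. Dividing by $\Gamma$, the set of generic vectors of $X$ becomes the disjoint union of the sets $\mathcal G_L/\Gamma_L$, one for each orbit of non-neutral lines. The set $\mathcal G_L/\Gamma_L$ consists of those $v$ for which $\omega_v$ lifts to $P_L$, so its volume is $h(\mu_L)$. The identity now follows from Propositions~\ref{prop:prime} and~\ref{prop:null}.
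\end{proof}

We can also view $\mathcal G_L/\Gamma_L$ as a subset of $T^1P_L$. By property 1, it consists of the vectors whose arc in $P_L$ runs from collar to collar without reaching $\gamma$. We call these vectors \emph{good}. Their volume $h(\mu_L)$ depends only on $P_L$.

\section{Computing the measure}\label{sec:measure}

We return to the notation of Section~\ref{sec:pants}. Liouville measure is the product of arc length with the measure $d\nu=2\,dx\,dy/(x-y)^2$ on oriented geodesics $(x,y)$.

The function $\Ree\LL$ extends continuously across the cut $[1,\infty)$. For $\Ree z>0$ put
\[
F(z)=\Ree\bigl(\LL(z)-\LL(1/z)\bigr).
\]
Recall that $\LL'(z)=-\frac12\bigl(\frac{\log(1-z)}z+\frac{\log z}{1-z}\bigr)$ and $\LL(t)+\LL(1-t)=\pi^2/6$. Comparing derivatives and values at $1$ gives
\begin{equation}\label{eq:F}
F(z)=2\,\LL(1-1/z)\qquad\text{for real }z\ge1 .
\end{equation}

Let $A$ be a complete geodesic, an ideal point or a point, lying to the right of $g$. We record it by two numbers $r_\pm$: its endpoints, the ideal point twice, or the point and its complex conjugate. For $x<0<y$, let $\lambda_A(x,y)$ be the signed distance along $(x,y)$ from $g$ to the point nearest to $A$.

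\begin{lemma}\label{lem:integral}
If $y_0,y_1>0$ and $y_0y_1=r_+r_-$, then
\[
\int_{y=y_0}^{y_1}\int_{x<0}\lambda_A\,d\nu=2F(y_1/r_+)+2F(y_1/r_-).
\]
\end{lemma}

\begin{proof}
The map $w(z)=(z-x)/(y-z)$ sends $(x,y)$ to the imaginary axis. It sends the crossing with $g$ to height $\sqrt{|x|/y}$. In all three cases it sends the point nearest to $A$ to height $\sqrt{|w(r_+)w(r_-)|}$. With $t=-x$, this gives
\[
2\lambda_A=\log\frac yt+\sum_{r=r_\pm}\log\Bigl|\frac{r+t}{r-y}\Bigr|.
\]
Integrate against $dt/(t+y)^2$ over $(0,\infty)$. The first term contributes $0$, by the substitution $t\mapsto y^2/t$. For each of the other two, integration by parts gives
\[
\frac1y\log\Bigl|\frac r{r-y}\Bigr|+\Ree\int_0^\infty\frac{dt}{(t+r)(t+y)}
=-\Ree\Bigl(\frac{\log(1-y/r)}y+\frac{\log(y/r)}{r-y}\Bigr)
=2\frac d{dy}\Ree\LL(y/r).
\]
Now integrate in $y$ and use $y_0/r_\pm=r_\mp/y_1$.
\end{proof}

For example, if $A=(a,b)$ is a geodesic at distance $d$ from $g$, then $a/b=\tanh^2(d/2)$, and we recover Bridgeman's formula
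\begin{equation}\label{eq:Br}
\int_{y=a}^b\int_{x<0}\lambda_A\,d\nu=2F(b/a)=\tfrac12Br(d).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
Suppose first that both grades are finite, and write $P=P(\mu)$. Apply Proposition~\ref{prop:null} to $P$ with grading $(1,1,\infty)$. It shows that almost every vector that is not good lies on an arc from $\gamma$ to $\gamma$, on an arc from $\gamma$ into a collar, or on the reverse of the latter. Arcs starting on $\gamma$ are parametrized by the pairs $x<0<y$ modulo the holonomy of $\gamma$, which shifts $j$ by $2$. So Lemma~\ref{lem:pants} gives
\begin{equation}\label{eq:bad}
2\pi\area P-h(\mu)=\sum_{j=1,2}\int_{x<0}\Bigl(\int_{y=T_jx}^{T_{j+1}^{-1}x}\lambda_{g_j}\,d\nu+2\int_{y=T_j^{-1}x}^{T_jx}\lambda_{A_j}\,d\nu\Bigr),
\end{equation}
where a side $A_j$ is extended to a complete geodesic.

The involution $(x,y)\mapsto(\rho_jy,\rho_jx)$ preserves $\nu$ and the region $\{x<0,\ a_j<y<T_jx\}$, and it turns $\lambda_{A_j}$ into $\lambda_{g_j}-\lambda_{A_j}$. So $2\lambda_{A_j}$ and $\lambda_{g_j}$ have the same integral over this region. The same holds for $2\lambda_{A_{j+1}}$ and $\lambda_{g_j}$ over $\{x<0,\ T_{j+1}^{-1}x<y<b_j\}$. The right side of \eqref{eq:bad} therefore equals
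\begin{equation}\label{eq:boxes}
\sum_{j=1,2}\Bigl(\int_{y=a_j}^{b_j}\int_{x<0}\lambda_{g_j}\,d\nu+2\int_{y=b_{j-1}}^{a_j}\int_{x<0}\lambda_{A_j}\,d\nu\Bigr).
\end{equation}
For large cone angles we may have $b_{j-1}>a_j$. This does no harm, because the integrals are oriented.

By \eqref{eq:Br}, the first terms of \eqref{eq:boxes} add up to $Br(\sigma)$. Let $r_\pm$ record $A_j$. The reflection $s_j(z)=r_+r_-/\bar z$ exchanges $b_{j-1}$ and $a_j$. So Lemma~\ref{lem:integral} applies, and the second term equals
\[
E=4F(z_+)+4F(z_-),\qquad z_\pm=a_j/r_\pm .
\]
The point $a_j=T_j(\infty)$ is the foot of the right-hand vertical tangent to $C_j$. After a dilation, the data for a leg $\delta$ are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $r_\pm$ & Euclidean radius of $C_j$ & $a_j$\\
\midrule
geodesic & $\cosh m\pm1$ & $\coth p$ & $\cosh m+\coth p$\\
cusp & $e^m$ & $1$ & $e^m+1$\\
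cone point & $\sinh m\pm i$ & $\cot p$ & $\sinh m+\cot p$\\
\bottomrule
\end{tabular}
\end{center}
For a cone point, $E=8F(z_+)=4La_\delta$. For a cusp, \eqref{eq:F} gives $E=16\,\LL(1/(1+e^m))=4La_\delta$. For a geodesic, $\coth p=\frac{1+\xi}{1-\xi}$ and $\cosh m=\frac{1+\eta}{1-\eta}$, so $1/z_+=\frac{1-\xi}{1-\xi\eta}$ and $1-1/z_-=\frac{1-\eta}{1-\xi\eta}$. Since $Br_\delta=8\LL(1-\eta)$, we get from \eqref{eq:F}
\[
E=8\Bigl(\frac{\pi^2}6-\LL\Bigl(\frac{1-\xi}{1-\xi\eta}\Bigr)+\LL\Bigl(\frac{1-\eta}{1-\xi\eta}\Bigr)\Bigr)=Br_\delta+4La_\delta .
\]
This proves \eqref{eq:h}, for the good vectors of any pair of pants as in Section~\ref{sec:pants}.

For case 1, let $k_\alpha\to\infty$ with $\mu$ and the other leg fixed. The hexagons converge with constant area, and the collar of $\alpha$ shrinks to $\alpha$. By Proposition~\ref{prop:null} for $X$, almost every vector of the limiting pants has a compact arc, transverse to $\gamma$ and to the collar boundaries. Such a vector is good if and only if it is good for all large $k_\alpha$. So the volumes of the good sets converge. On the right side of \eqref{eq:h} we have $m_\alpha\to0$ and $\xi\to0$, whence $Br_\alpha\to Br(0)$ and $La_\alpha\to0$.

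In case 2, the line of $\mu$ has only one non-neutral hole, so there are no good vectors by Proposition~\ref{prop:arc}. In case 3, $P(\mu)$ is an ideal quadrilateral, and the good arcs are the segments joining its two legs in either direction. Their volume is $Br(\ell(\mu))$ by \eqref{eq:Br}.
\end{proof}

\section{Generic vectors have full measure}\label{sec:null}

\begin{proposition}\label{prop:null}
If $(X,\vec k)$ satisfies conditions (1) and (2) of Definition~\ref{def:adm}, then almost every vector of $T^1X$ is generic.
\end{proposition}

\begin{proof}
Form $X'$ by attaching funnels to the boundary geodesics, keeping the neutral cone points as orbifold points, and deleting the other cone points. Then $T^1X'$ is a connected manifold. The geodesic flow $\phi_t$ and the two horocycle flows $u^\pm_s$ are locally defined on it and preserve volume.

Let $N$ be the set of vectors whose whole geodesic lies in $V$. It is closed, $\phi_t$-invariant and of finite volume. Since $V$ is at positive distance from the deleted points, there is an $\varepsilon>0$ such that $u_s^\pm$ is defined on $N$ for $|s|<\varepsilon$. On $N$ we have $\phi_{\pm t}u_s^\pm=u^\pm_{se^{-t}}\phi_{\pm t}$ for all $t\ge0$. Hence
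\[
\Vol(u_s^\pm N\setminus N)=\Vol(u^\pm_{se^{-t}}N\setminus N)\longrightarrow0\qquad(t\to\infty),
\]
by continuity of translation in $L^1$. So $u_s^\pm N\subset N$ up to a null set. The support $S\subset N$ of $\Vol|_N$ is therefore mapped into itself by $\phi_t$ and by $u_s^\pm$ for $|s|<\varepsilon$. The three flows span the tangent space, so $S$ is open as well as closed. By condition (2), $V\ne X'$, so $S$ is not all of $T^1X'$. Thus $S$ is empty and $\Vol(N)=0$.

Let $N^+$ be the set of vectors whose forward ray lies in $V$. The sets $\phi_tN^+$ all have the same finite volume and decrease to $N$, so $N^+$ is null. A non-generic vector is based at a cut, or its geodesic runs into a cusp or a cone point, or its geodesic eventually stays in $V$ in one direction. Vectors of the first two kinds lie on countably many surfaces in $T^1X$. Those of the third kind lie in countably many flow translates of $\pm N^+$.
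\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
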